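\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bF}{{\mathbb{F}}}
\newcommand{\bM}{{\mathbb{M}}}
\newcommand{\bN}{{\mathbb{N}}}
\newcommand{\bQ}{{\mathbb{Q}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\D}{{\mathcal{D}}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\G}{{\mathcal{G}}}
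\newcommand{\K}{{\mathcal{K}}}
\renewcommand{\L}{{\mathcal{L}}}
\newcommand{\M}{{\mathcal{M}}}
\renewcommand{\P}{{\mathcal{P}}}
\newcommand{\R}{{\mathcal{R}}}
\renewcommand{\S}{{\mathcal{S}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\U}{{\mathcal{U}}}
\newcommand{\fH}{{\mathfrak{H}}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Tensor Powers of Transitive Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no algorithm decides whether all tensor powers of a space of matrices are $2$-transitive, even for rational matrices of one fixed size. The same holds for $r$-transitivity for every $r\ge2$, and for transitivity itself when the powers are tensored with one fixed space. We also show that the first intransitive power of a space of $32\times32$ matrices can occur arbitrarily late. Consequently the input dimension of a quantum channel does not bound the number of uses needed to detect its zero-error capacity, and it is undecidable whether a measurement, repeated on each of many systems, always distinguishes their joint pure states.
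\end{abstract}

\maketitle

A linear space $\L$ of complex matrices is \emph{$r$-transitive} when any $r$ independent vectors can be carried to $r$ prescribed vectors by a single member of $\L$. It is \emph{transitive} when this holds for $r=1$. Pair matrices of the same shape by $\ip{A,Z}=\Tr(AZ^t)$. By a theorem of Azoff \cite{Az}, $\L$ is $r$-transitive exactly when $\L^\perp$ contains no non-zero matrix of rank at most $r$. We take this as the definition, for all $r$ and over any algebraically closed field. Our subject is the fate of this property in the tensor powers $\L^{\otimes k}$.

Davidson, Marcoux and Radjavi \cite{DMR} proved that $r$-transitivity passes to a tensor product if one factor is spanned by matrices of rank one. They also found a transitive subspace of $\bM_4$ whose tensor square is not transitive. The same phenomenon was discovered in quantum information theory by Duan \cite{Du} and by Cubitt, Chen and Harrow \cite{CCH}, and the connection was drawn by Shirokov and Shulman \cite{SS}. A quantum channel determines a space of matrices, and $k$ uses of the channel can carry a bit without error exactly when the $k$th power of that space is intransitive. Similarly, matrices of rank two in an annihilator govern whether a measurement distinguishes pure states \cite{HMW,CHST}. In both settings one wants to know about all powers at once. Any single power can be tested by elimination theory. What has been missing is a criterion for all of them, or a bound on how many must be examined.

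We show that for $r\ge2$ there is no effective criterion and no computable bound. Our main result, Theorem~\ref{main}, attaches to each integer polynomial $P$ in $d$ variables a space $\L_P$ such that
\[
 \L_P^{\otimes k}\text{ is $r$-transitive}
 \iff
 P(\alpha)\ne0\text{ for all }\alpha\in\bN^d\text{ with }\textstyle\sum\alpha_i\le k-2 .
\]
Here $\bN$ includes $0$. The space $\L_P$ is spanned by rational matrices whose size depends only on $r$, $d$ and the degree of $P$. By the negative solution of Hilbert's tenth problem, the $r$-transitivity of all tensor powers is undecidable in a fixed dimension.

For $r=1$ we prove three things. Every $k\ge2$ occurs as the first intransitive power of some space. Arbitrarily large $k$ occur already in $\bM_{32}$. And there is a fixed space $\E$ for which it is undecidable whether $\E\otimes\M^{\otimes k}$ is transitive for all $k$, even when all powers of $\E$ and of $\M$ are transitive. We do not settle whether the transitivity of all powers of a single space is decidable.

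The first two of these results answer a question of Wolf, Cubitt and P\'erez-Garc\'ia \cite[Section~3.5]{WCP}, who asked whether the zero-error capacity of a channel can stay hidden for an arbitrary number of uses. Shirokov had obtained unboundedness \cite{Sh1} and a three-factor example \cite{Sh2} for the zero-error \emph{quantum} capacity, which is governed by a different property of the space. Undecidability is known for the positivity of tensor powers of a map on a prescribed family of inputs \cite{ENC}, and for a restricted entanglement-assisted capacity \cite{BMZ}.

It is not hard to turn a zero of $P$ into a failure of transitivity. One chains together the device of \cite{Du,CCH} that pairs a space with its annihilator, much as in gate teleportation \cite{GC}. Diophantine equations are encoded by commuting matrices, as they are in \cite{BHHKP}. The difficulty is to show that nothing else causes a failure, however many factors are present. For this we construct spaces $\S\subset\T$ such that the only way to compress a power of $\S$ into $\T$ is to pick out one factor.

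Two identities are used throughout. Let $X,Y$ be $n\times N$ matrices, and let $x,y\in\bC^n\otimes\bC^N$ be the vectors with the same entries. Then
\begin{equation}\label{E1}
 x^t(A\otimes C)y=\ip{A,XCY^t}\qquad(A\in\bM_n,\ C\in\bM_N).
\end{equation}
Say that $\L$ \emph{compresses into} $\U$ if $X\L Y^t\subset\U$ for some non-zero $X$ and $Y$. By \eqref{E1}, this happens exactly when $\U^\perp\otimes\L$ is not transitive. Next, identify $A\in\bM_n\otimes\bM_n$ with the linear map $\Phi_A$ on $\bM_n$ determined by $\Phi_{A_1\otimes A_2}(Z)=\ip{A_1,Z}A_2$. Define $\wh X:\bC^n\otimes\bC^n\otimes\bC^N\to\bC^n$ by $\wh X(a\otimes b\otimes c)=(a^tXc)\,b$. This map is onto if $X\ne0$, and a check on elementary tensors gives
\begin{equation}\label{E2}
 \wh X(A\otimes C)\wh Y^t=\Phi_A(XCY^t)\qquad(A\in\bM_n\otimes\bM_n,\ C\in\bM_N).
\end{equation}
We permute tensor factors without comment. A \emph{product} of spaces means a tensor product, with repetitions allowed, and the empty product is $\bC$. Rows and columns are numbered from $0$. A space is \emph{rational} if it is spanned by rational matrices. An \emph{operator system} is a self-adjoint space containing $I$.

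\section{Blocks and Reduction}

In this section we collect some ways of handling many products at once. If $Z$ lies in a tensor product of two matrix spaces, its \emph{slice} $Z_A$ is defined by $\ip{C,Z_A}=\ip{A\otimes C,Z}$. When $A=ab^t$, we have $Z_A=(a^t\otimes I)Z(b\otimes I)$. So slicing by a matrix of rank one does not increase rank. The first lemma is from \cite[Section~3]{DMR}. We need it over other fields, and the argument will recur.

\begin{lem}\label{slice}
Over any algebraically closed field, if $\K$ and $\L$ are $r$-transitive and $\K$ is spanned by matrices of rank one, then $\K\otimes\L$ is $r$-transitive.
\end{lem}

\begin{proof}
Let $Z\in(\K\otimes\L)^\perp$ have rank at most $r$. Its slices by rank one elements of $\K$ lie in $\L^\perp$ and have rank at most $r$, so they vanish. Hence $Z$ is a block matrix with blocks in $\K^\perp$. These blocks have rank at most $r$, so they vanish too.
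\end{proof}

A \emph{block space} is a space of block matrices whose blocks range independently over given spaces. We call these spaces its blocks. A block is \emph{proper} if it is not a full matrix space.

\begin{lem}\label{block}
A block space $\L$ is $r$-transitive if and only if all its blocks are. For any space $\E$, the space $\E\otimes\L^{\otimes k}$ is $r$-transitive if and only if $\E\otimes\M$ is $r$-transitive for every product $\M$ of at most $k$ proper blocks of $\L$.
\end{lem}

\begin{proof}
The annihilator of a block space is the block space of the annihilators, and no block of a matrix has larger rank than the matrix. This proves the first claim. Now $\E\otimes\L^{\otimes k}$ is a block space whose blocks are $\E$ times products of $k$ blocks of $\L$. Full factors may be deleted, by Lemma~\ref{slice}. Conversely, if $Z$ annihilates a product, then $Z\otimes E_{00}$ has the same rank and annihilates the product with any further factor.
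\end{proof}

Two block spaces will be used. For spaces $\L_i$ of square matrices, $\L_1\boxplus\dots\boxplus\L_s$ has the $\L_i$ as its diagonal blocks and is unrestricted elsewhere. (Compare the direct sum in \cite{Du}.) For $\L\subset\bM_n$, put
\[
 \L^\sharp=\begin{bmatrix}\bM_n&\L\\ \L^t&\bM_n\end{bmatrix}.
\]
If $\L$ is spanned by real matrices, then $\L^\sharp$ is an operator system.

\begin{eg}\label{hankel}
Let $\fH=\fH_n$ be the space of $n\times n$ Hankel matrices, over an algebraically closed field. It has the basis $H_c=\sum_{i+j=c}E_{ij}$ for $0\le c\le2n-2$. Put
\[
 v(s)=(1,s,\dots,s^{n-1})^t,\qquad v(\infty)=(0,\dots,0,1)^t .
\]
The rank one elements of $\fH$ are the non-zero multiples of the matrices $v(s)v(s)^t$, and they span $\fH$. The space $\fH$ is transitive, because a product of non-zero polynomials is non-zero.

Suppose that the characteristic exceeds $n$, and let $\Delta=\diag(1,2,\dots,n)$. Then $\fH+\Delta\fH+\dots+\Delta^{r-1}\fH$ is spanned by rank ones. It is $r$-transitive, by the argument of \cite[Section~1]{DMR}. Indeed, let $Z\ne0$ annihilate it. By Vandermonde's determinant, each non-zero antidiagonal of $Z$ has more than $r$ non-zero entries. The rows and columns through the non-zero entries of the first such antidiagonal form a non-singular submatrix, since it vanishes above its own antidiagonal.
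\end{eg}

For each prime $p$, fix an extension to $\bC$ of the $p$-adic absolute value $|\cdot|$. Its residue field $\bF$ is algebraically closed of characteristic $p$. Let $\|A\|$ be the largest absolute value of an entry of $A$, and write $\ol A$ for the reduction of $A$ when $\|A\|\le1$. For a space $\L$, put
\[
 \ol\L=\{\ol A:A\in\L,\ \|A\|\le1\}.
\]
If $A_1,\dots,A_s$ have independent reductions, then $\|\sum c_iA_i\|=\max|c_i|$, so the reduction of their span is the span of their reductions. Gaussian elimination with largest pivots gives every space such a basis. Hence $\dim\ol\L=\dim\L$, and the reduction of $\L^\perp$ is $\ol\L^{\,\perp}$.

\begin{defn}
A space $\L$ is \emph{$r$-good at $p$} if $\ol\L$ contains an $r$-transitive space spanned by matrices of rank one. We say \emph{good} for $1$-good.
\end{defn}

The next lemma is an arithmetic form of the genericity argument in \cite{CCH}.

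\begin{lem}\label{good}
A space that is $r$-good at $p$ is $r$-transitive. The class of such spaces contains the full matrix spaces, and is closed under enlargement, transposition, tensor products and the formation of block spaces.
\end{lem}

\begin{proof}
If $Z\in\L^\perp$ has norm $1$ and rank at most $r$, then $\ol Z$ is a non-zero element of $\ol\L^{\,\perp}$ of rank at most $r$. This proves the first claim. The rest follows from Lemmas~\ref{slice} and~\ref{block} over $\bF$, since the reduction of $\K\otimes\L$ contains $\ol\K\otimes\ol\L$.
\end{proof}

\section{Many Factors}

We first show that transitivity can survive any number of factors and then fail.

\begin{thm}\label{exact}
For every $k\ge2$, there are rational operator systems $\L_1,\dots,\L_k$, of matrices of size at most $32$, such that $\L_1\otimes\dots\otimes\L_k$ is not transitive, but every product of these spaces that omits one of them is transitive. Hence the first intransitive power of $\L_1\boxplus\dots\boxplus\L_k$ is the $k$th.
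\end{thm}

\begin{proof}
Take distinct primes $p_1,\dots,p_k$. Note that $\dim\fH_4=7$ and $\dim\fH_4^\perp=9$. For $1\le i<k$, use the Chinese remainder theorem to choose seven integer $4\times4$ matrices whose residues modulo $p_j$ are a basis of $\fH_4$ when $i<j$, and are independent elements of $\fH_4^\perp$ when $i\ge j$. Let $\R_i$ be their span. Then $\R_i$ is good at $p_j$ for $i<j$, and $\R_i^\perp$ is good at $p_j$ for $i\ge j$. Put $\K_1=\R_1$, $\K_k=\R_{k-1}^\perp$ and
\[
 \K_i=\{A:\Phi_A(\R_{i-1})\subset\R_i\}
 =\R_{i-1}^\perp\otimes\bM_4+\bM_4\otimes\R_i\qquad(1<i<k).
\]
Let $\L_i=\K_i^\sharp$. By Lemma~\ref{good}, $\L_i$ is good at $p_j$ whenever $i\ne j$. So a product omitting $\L_j$ is transitive.

By \eqref{E2} and induction, $\K_i\otimes\dots\otimes\K_1$ compresses into $\R_i$ for $i<k$. Thus $\K_k\otimes\dots\otimes\K_1$ is not transitive. It is a block of $\L_k\otimes\dots\otimes\L_1$. The remaining assertions follow from Lemma~\ref{block}.
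\end{proof}

The size of the last space grows with $k$. This can be avoided by letting a single factor carry out every step of the chain.

\begin{thm}\label{late}
For every $k$, there is a rational operator system $\L\subset\bM_{32}$ such that $\L^{\otimes k}$ is transitive but some higher power of $\L$ is not.
\end{thm}

\begin{proof}
Let $\R$ be a rational subspace of $\bM_4$ of dimension $8$ containing $\fH_4$. Then $\bM_4=\R\oplus\R^\perp$. Using rational bases, identify $\bM_4$ with $\bC^2\otimes\bC^8$ so that $\R=e_0\otimes\bC^8$ and $\R^\perp=e_1\otimes\bC^8$. For $B\in\bM_2$, put
\[
 \K_B=\{A\in\bM_4\otimes\bM_4:\Phi_A\in B\otimes\bM_8\}.
\]
This space has a spanning set that depends linearly on $B$. For $(a,b,c)\in\bC^3$, let $\L(a,b,c)=\K_B^\sharp$, where
\[
 B=cI+(1-c)\Pi,\qquad
 \Pi=\begin{bmatrix}1-ab&b\\ a(1-ab)&ab\end{bmatrix}.
\]
As $\Pi$ is idempotent, the $0,0$ entry of $B^N$ is $1-ab(1-c^N)$.

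Suppose that this entry is zero. Start from the column $X_0=v(0)$, for which $X_0X_0^t=E_{00}\in\R$, and put $X_{j+1}=\wh{X_j}$. By \eqref{E2},
\[
 X_N\K_B^{\otimes N}X_N^t\subset(B^Ne_0)\otimes\bC^8\subset\R^\perp .
\]
Since $X_N$ is onto, $x=X_N^tv(0)$ is non-zero. Since $E_{00}\in\R$, we have $x^t\K_B^{\otimes N}x=0$. So $\L(a,b,c)^{\otimes N}$ is not transitive.

Let $W_k$ be the set of $(a,b,c)$ for which $\L(a,b,c)^{\otimes k}$ is not transitive. It is Zariski closed, being the projection of a closed subset of the product of $\bC^3$ with two projective spaces. At the origin, $B=E_{00}$ and $\K_B=\R\otimes\R\supset\fH_4\otimes\fH_4$. So $W_k$ omits the origin, by Lemmas~\ref{slice} and~\ref{block}. On the other hand, the rational points
\[
 \Big(a,\frac1{a(1-c^N)},c\Big),\qquad a\ge1,\ c\ge2,\ N\ge1\text{ integers},
\]
are Zariski dense, since each pair $(a,c)$ occurs with infinitely many middle coordinates. One of these points lies outside $W_k$, and it gives the required space.
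\end{proof}

\begin{cor}\label{semialg}
Among the operator systems in $\bM_{32}$, those whose tensor powers are all transitive do not form a semialgebraic set.
\end{cor}

\begin{proof}
For almost every real pair $a>0$, $c>1$, the line $\{(a,b,c):b\in\bC\}$ lies in no $W_k$. The real $b$ for which some power of $\L(a,b,c)$ is intransitive then form a countable set. This set contains $1/(a(1-c^N))$ for every $N$, so it is infinite. A countably infinite subset of the real line is not semialgebraic.
\end{proof}

\section{A Rigid Pair}

The arguments above locate some failures of transitivity, but not all of them. To encode a computation we need complete control. We obtain it by perturbing the Hankel matrices $p$-adically, so that their rank one elements are only just destroyed.

Fix $r,m\ge1$. Let $n$ be large, and put $h=2n-1$. We begin with an unperturbed model.

\begin{lem}\label{model}
If $n$ is large enough, the Hankel basis $H_0,\dots,H_{h-1}$ can be extended to an independent list of integer matrices
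\[
 H_c,\ K_c\ \ (0\le c<h),\qquad D,\qquad V_1,\dots,V_m,\qquad N_i,\ N_i'\ \ (1\le i\le rh),
\]
with the $N_i'$ skew-symmetric and the rest symmetric, so that their span $\G$ and the space $\S_0=\fH+\bC D$ have the following properties for all $X,Y\in\bM_n$.
\begin{enumerate}
\item[(a)] Every matrix of rank at most $2$ in $\G$ is Hankel.
\item[(b)] If $X,Y\ne0$ and $X\S_0Y^t\subset\G$, then $X$ and $Y$ are both scalar or both of rank one.
\item[(c)] If $XA+AY^t\in\G$ for all $A\in\S_0$, then $X$ and $Y$ are scalar.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\rho$ be the $(n-1)$st symmetric power representation of $GL_2$, written so that it preserves the cone over the curve $v$. The action $A\mapsto\rho(g)A\rho(g)^t$ on symmetric matrices preserves $\fH$. By the Clebsch--Gordan formula, the quotient by $\fH$ maps $SL_2$-equivariantly onto the binary forms of degree $2n-6$. A general set of five or more points of the projective line is preserved by no non-trivial M\"obius transformation. So a general symmetric $D$ satisfies
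\begin{equation}\label{E3}
 \rho(g)D\rho(g)^t\in\fH+\bC D\quad\Longrightarrow\quad g\text{ is scalar}.
\end{equation}
By a dimension count, a general symmetric $D$ is also not the sum of a Hankel matrix and a matrix of rank at most $2$. Fix an integer matrix $D$ with both properties.

Let $C_+$ consist of the symmetric matrices of rank at most $2$, the multiples of the matrices $\rho(g)D\rho(g)^t$, and the matrices $\xi D+D\xi^t$ with $\xi\in d\rho(\mathfrak{sl}_2)$. Let $C_-$ consist of the skew-symmetric matrices of rank at most $4$. These are cones of dimension at most $4n$. We need a symmetric part $\G_+\supset\S_0$ of dimension $(r+2)h+m+1$ and a skew-symmetric part $\G_-$ of dimension $rh$. These dimensions are linear in $n$, while the ambient dimensions are quadratic. So for large $n$, a general choice has
\[
 \G_+\cap C_+\subset\S_0,\qquad \G_-\cap C_-=\{0\}.
\]
(For the first, choose $\G_+/\S_0$ to meet the closure of the image of $C_+$ only in $0$.) Rational points are Zariski dense in a Grassmannian, so we may take $\G_\pm$ rational. Put $\G=\G_+\oplus\G_-$ and choose the basis.

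(a) If $Z\in\G$ has rank at most $2$, then its skew-symmetric part lies in $C_-$ and vanishes. So $Z\in C_+$, and therefore $Z\in\S_0$. By the choice of $D$, it is Hankel.

(b) For all but finitely many $s$, the matrix $(Xv(s))(Yv(s))^t$ has rank one and lies in $\G$. So it is Hankel. Hence there are coprime polynomials $u_0,u_1$ and non-zero rational functions $f,f'$ such that
\[
 Xv(s)=f(s)u(s),\quad Yv(s)=f'(s)u(s),\quad
 u=(u_0^{n-1},u_0^{n-2}u_1,\dots,u_1^{n-1})^t .
\]
By coprimality, $f$ and $f'$ are polynomials. The entries of $Xv(s)$ and $Yv(s)$ have degree at most $n-1$. So either $u_0$ and $u_1$ are constant, and $X$ and $Y$ have rank one; or $u_0$ and $u_1$ are independent of degree at most $1$, and $f$ and $f'$ are constant. In the second case $(X,Y)$ lies in the group
\[
 \Gamma=\{(\lambda\rho(g),\mu\rho(g)):g\in GL_2,\ \lambda\mu\ne0\}.
\]
So far we have used only that $X\fH Y^t\subset\G$. Now $\rho(g)D\rho(g)^t$ lies in $\G_+\cap C_+\subset\S_0$, and $g$ is scalar by \eqref{E3}.

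(c) Apply (a) with $A=v(s)v(s)^t$ to see that $A\mapsto XA+AY^t$ preserves $\fH$. Then $e^{\tau X}\fH e^{\tau Y^t}=\fH$ for all $\tau$, so $(e^{\tau X},e^{\tau Y})\in\Gamma$. Hence $X=\xi+\lambda I$ and $Y=\xi+\mu I$ with $\xi\in d\rho(\mathfrak{sl}_2)$. Taking $A=D$ gives $\xi D+D\xi^t\in\G_+\cap C_+\subset\S_0$. So $A\mapsto\xi A+A\xi^t$ preserves $\S_0$. By \eqref{E3}, every $e^{\tau\xi}$ is scalar, and hence so is $\xi$.
\end{proof}

The independence of the list and the statements (a), (b) and (c) are first-order assertions about integer matrices. By the Lefschetz principle, they hold over every algebraically closed field of sufficiently large characteristic. Fix such a prime $p$, and two further distinct odd primes $q,\ell>n$. Let $G_1,\dots,G_{rh}$ be the matrices $\Delta^eH_c$, for $0\le e<r$, of Example~\ref{hankel}.

By the Chinese remainder theorem, choose integer matrices $\wt H_c$, $\wt D$, $\wt V_j$, $\wt N_i$ and $\wt N_i'$, with the $\wt N_i'$ skew-symmetric and the rest symmetric, as follows.
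\begin{itemize}
\item Modulo $p^2$, we have $\wt H_c\equiv H_c+pK_c$, and each of the others is congruent to its namesake in Lemma~\ref{model}.
\item Modulo $q$, we have $\wt N_i\equiv G_i+G_i^t$ and $\wt N_i'\equiv G_i-G_i^t$.
\item Modulo $\ell$, they are independent and lie in $\fH^\perp$.
\end{itemize}
There is room for the last condition when $n$ is large. By adding a large multiple of $p^2q\ell I$, we may also make $\wt D$ positive definite. Let $\T$ be the span of all these matrices, and let $\S$ be the span of all but the $\wt V_j$.

For the rest of this section, norms and reductions refer to $p$. The spanning matrices have independent reductions, so
\[
 \ol{\S_0}\subset\ol\S\subset\ol\T\subset\ol\G .
\]
The space $\S$ contains $\sum_cs^c\wt H_c$, which is within $|p|$ of $v(s)v(s)^t$ when $|s|\le1$. The next lemma says that even $\T$ comes no closer to a rank one.

\begin{lem}\label{distance}
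If $\|a\|=\|b\|=1$ and $T\in\T$, then $\|ab^t-T\|\ge|p|$.
\end{lem}

\begin{proof}
Suppose that $\|ab^t-T\|<|p|$. Then $\ol a\ol b^{\,t}=\ol T$ lies in $\ol\G$, so it is Hankel by (a). Thus $\ol a$ and $\ol b$ are multiples of one point of the curve $v$. We treat a finite point; for $v(\infty)$, number the coordinates in reverse. After scaling by units, we may assume that $a_0=b_0=1$. Put $s=a_1$ and $v=v(s)$, and write
\[
 a=v+a',\quad b=v+b',\qquad a'_0=a'_1=b'_0=0,\qquad\|a'\|,\|b'\|<1 .
\]
Choose a scalar $\delta$ with $|\delta|=\max\{\|a'\|,\|b'\|,|p|\}$.

The coordinates of $T$ in the given basis of $\T$ have absolute value at most $1$. So, up to an error of norm at most $|p|^2$,
\[
 T=\sum_c\gamma_cH_c+p\sum_c\gamma_cK_c+R,
\]
where $R$ is a combination of $D$ and the $V_j$, $N_i$, $N_i'$. Since $\ol T$ is a non-zero Hankel matrix, some $|\gamma_c|=1$. Up to an error of norm less than $|\delta|$, we now have
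\[
 a'v^t+vb'^t=\Big(\sum_c\gamma_cH_c-vv^t\Big)+p\sum_c\gamma_cK_c+R .
\]
The right side lies in $\G$. Divide by $\delta$ and reduce. With $x=\ol{a'/\delta}$ and $y=\ol{b'/\delta}$, we find that $x\ol v^{\,t}+\ol vy^t$ lies in $\ol\G$. It is Hankel by (a), so its $K_c$-coordinates $\ol{p\gamma_c/\delta}$ vanish. Hence $|p|<|\delta|$, and so $x$ and $y$ are not both zero.

But $x_0=x_1=y_0=0$, and the $i,j$ entry of this Hankel matrix is $x_i\ol s^{\,j}+\ol s^{\,i}y_j$. Comparing the entries $0,j+1$ and $1,j$ gives $y_{j+1}=\ol sy_j$, so $y=0$. Comparing the entries $i+1,0$ and $i,1$ then gives $x_{i+1}=\ol sx_i$, so $x=0$. This is a contradiction.
\end{proof}

For $1\le j\le k$, let $\D_j$ be the space of maps $(\bC^n)^{\otimes k}\to\bC^n$ of the form $I\otimes f^t$, where $I$ acts on the $j$th factor and $f$ is a vector in the product of the others. If $X,Y\in\D_j$, then $X\S^{\otimes k}Y^t\subset\S$. The main point of the following theorem is that there are no other compressions, even into $\T$.

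\begin{thm}\label{rigid}
For all $r,m\ge1$, there are rational spaces $\S\subset\T\subset\bM_n$, for some $n$, with $\dim\T/\S=m$ and the following properties.
\begin{enumerate}
\item[(i)] $\S$ is closed under transposition and contains a rational positive definite matrix, and $Z-Z^t\in\S$ for all $Z\in\T$.
\item[(ii)] All tensor powers of $\S$ are $r$-transitive, and all tensor powers of $\T^\perp$ are transitive. In particular, $\T$ contains no matrix of rank one.
\item[(iii)] If $k\ge1$ and $X\S^{\otimes k}Y^t\subset\T$ with $X,Y\ne0$, then $X,Y\in\D_j$ for some $j$.
\end{enumerate}
\end{thm}

\begin{proof}
Take the spaces constructed above. Property (i) is clear. By Example~\ref{hankel}, $\S$ is $r$-good at $q$ and $\T^\perp$ is good at $\ell$. So (ii) follows from Lemma~\ref{good}.

For (iii), scale so that $\|X\|=\|Y\|=1$. Then $\ol X\,\ol{\S_0}^{\,\otimes k}\,\ol Y^{\,t}\subset\ol\G$. Fix $j$, and insert vectors $v(s_i)$, with $s_i\in\bF$, into the factors $i\ne j$ of $\ol X$ and $\ol Y$. This gives $n\times n$ matrices $X_j$ and $Y_j$ that depend polynomially on the $s_i$. Neither is identically zero, because the vectors $v(s)$ span $\bF^n$. Since $v(s_i)v(s_i)^t\in\ol{\S_0}$, we have $X_j\ol{\S_0}Y_j^t\subset\ol\G$. By (b) and the irreducibility of $\bF^{k-1}$, either $X_j$ and $Y_j$ are always scalar, or they always have rank at most one.

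\smallskip
\emph{Case 1: the second alternative holds for every $j$.}
The ratios of the coordinates of $\ol X(v(s_1)\otimes\dots\otimes v(s_k))$ are then rational functions independent of each variable, so they are constant. Hence $\ol X$ has rank one, and likewise so does $\ol Y$.

Choose $s_1,\dots,s_k\in\bC$ with $|s_i|\le1$ so that, for $w=v(s_1)\otimes\dots\otimes v(s_k)$, both $a=Xw$ and $b=Yw$ have norm $1$. By the remark before Lemma~\ref{distance}, $\S^{\otimes k}$ contains a matrix $ww^t+pC$ with $\|C\|\le1$. So $\T$ contains
\[
 T=ab^t+pXCY^t .
\]
The ranges of $\ol X$ and $\ol Y$ are spanned by $\ol a$ and $\ol b$. Therefore $\ol{XCY^t}=\ol\gamma\,\ol a\ol b^{\,t}$ for some $\gamma$ with $|\gamma|\le1$. Then $\|T-(1+p\gamma)ab^t\|<|p|$, contrary to Lemma~\ref{distance}. So this case does not occur.

\smallskip
\emph{Case 2: the first alternative holds for some $j$, say $j=1$.}
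Regard $X$ and $Y$ as $n\times n$ arrays of row vectors, with $0,0$ entries $f^t$ and $g^t$. Write
\[
 X=I\otimes f^t+X',\qquad Y=I\otimes g^t+Y' .
\]
The hypothesis of this case says that $\|X'\|,\|Y'\|<1$, so $\|f\|=\|g\|=1$. We claim that $X'=Y'=0$. If not, choose $\delta\ne0$ with $|\delta|=\max\{\|X'\|,\|Y'\|\}$.

For $A\in\S$ and $C\in\S^{\otimes(k-1)}$, the space $\T$ contains
\begin{multline*}
 X(A\otimes C)Y^t-(f^tCg)A\\
 =X'(A\otimes C)(I\otimes g)+(I\otimes f^t)(A\otimes C)Y'^t+X'(A\otimes C)Y'^t .
\end{multline*}
Let $w=v(s_2)\otimes\dots\otimes v(s_k)$ with $s_i\in\bF$. Take $A$ and $C$ of norm at most $1$, with $\ol C=ww^t$. Divide by $\delta$ and reduce. The last term disappears, and we obtain
\[
 (w^t\ol g)\,X_w\ol A+(w^t\ol f)\,\ol AY_w^t\in\ol\G ,
\]
where $X_w=\ol{X'/\delta}\,(I\otimes w)$ and $Y_w=\ol{Y'/\delta}\,(I\otimes w)$. Here $\ol A$ may be any element of $\ol{\S_0}$. By (c), the matrices $(w^t\ol g)X_w$ and $(w^t\ol f)Y_w$ are scalar. Their $0,0$ entries are zero, so they vanish. As $w^t\ol g$ and $w^t\ol f$ are non-zero polynomials in the $s_i$, we get $X_w=Y_w=0$ for all $w$. These $w$ span, so $\ol{X'/\delta}=\ol{Y'/\delta}=0$. This contradicts the choice of $\delta$. Hence $X,Y\in\D_1$.
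\end{proof}

\section{Undecidability}

Fix $r\ge2$ and $d,\nu\ge1$. Let $\P$ be the space of complex polynomials in $d$ variables of degree at most $\nu$. Take $\S\subset\T$ from Theorem~\ref{rigid} with $m=\dim\P$, and let $\pi:\T\to\P$ be a linear surjection, defined over $\bQ$, with kernel $\S$. Let $\ep_1,\dots,\ep_d$ be the unit vectors of $\bN^d$, and let $\sigma_i$ be the shift on $\P$ given by $(\sigma_if)(\alpha)=f(\alpha+\ep_i)$. Write $|\alpha|=\alpha_1+\dots+\alpha_d$.

For an integer polynomial $P\in\P$, for $1\le i\le d$ and for $\alpha\in\bN^d$, define
\begin{align*}
 \A_P&=\pi^{-1}(\bC P),\\
 \B_i&=\{A\in\bM_n\otimes\bM_n:\Phi_A(\T)\subset\T
   \text{ and }\pi\Phi_A|_\T\in\bC\,\sigma_i\pi\},\\
 \U_\alpha&=\{Z\in\T:(\pi Z)(\alpha)=0\}.
\end{align*}
Informally, $\A_P$ supplies the polynomial $P$, each $\B_i$ shifts it, and $\U_\alpha$ tests for a zero. These spaces are rational. They are closed under transposition, because $\pi(Z^t)=\pi(Z)$ and $\Phi_{A^t}(Z)=\Phi_A(Z^t)^t$.

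The space $\B_i$ contains $\bM_n\otimes\S$, which corresponds to the maps with range in $\S$. It contains $\T^\perp\otimes\bM_n$, which corresponds to the maps vanishing on $\T$. It also contains an element inducing $\sigma_i$ itself. For every $Z\in\bM_n$, it follows that
\begin{equation}\label{E4}
 \Phi_A(Z)\in\U_\alpha\text{ for all }A\in\B_i
 \iff Z\in\U_{\alpha+\ep_i}.
\end{equation}
Indeed, if $Z\notin\T$, a map vanishing on $\T$ can send $Z$ anywhere, so both sides fail. If $Z\in\T$, both sides say that $(\pi Z)(\alpha+\ep_i)=0$.

Let $\M$ be a product of $k$ of the spaces $\A_P,\B_1,\dots,\B_d$. Call the copy of $\bC^n$ on which $\A_P$ acts, and the second copy for each $\B_i$, an \emph{output}. Collect the remaining copies into one space $\bC^L$. Then
\begin{equation}\label{E5}
 \M\supset\bM_L\otimes\S^{\otimes k},
\end{equation}
with $\S^{\otimes k}$ acting on the outputs. In particular, $\M$ is $r$-transitive.

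\begin{prop}\label{chain}
Let $\alpha\in\bN^d$.
\begin{enumerate}
\item[(a)] If $\beta\in\bN^d$ and $P(\alpha+\beta)=0$, then there is a non-zero real $X$ with $X\M X^t\subset\U_\alpha$, where $\M=\A_P\otimes\B_1^{\otimes\beta_1}\otimes\dots\otimes\B_d^{\otimes\beta_d}$.
\item[(b)] If a product $\M$ of $k$ of the spaces $\A_P,\B_1,\dots,\B_d$ compresses into $\U_\alpha$, then $P(\alpha+\beta)=0$ for some $\beta\in\bN^d$ with $|\beta|\le k-1$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We have $\A_P\subset\U_{\alpha+\beta}$. Start with $X=I$ and attach the factors $\B_i$ one at a time, using \eqref{E2} and \eqref{E4}.

(b) We use induction on $k$, for all $\alpha$ at once. The case $k=0$ cannot occur, since $\T$ contains no matrix of rank one. Let $k\ge1$ and $X\M Y^t\subset\U_\alpha$ with $X,Y\ne0$. For $a,b\in\bC^L$, define maps on the outputs by $X_a=X(a\otimes I)$ and $Y_b=Y(b\otimes I)$. By \eqref{E5}, $X_a\S^{\otimes k}Y_b^t\subset\T$. So by Theorem~\ref{rigid}(iii), the space of pairs $(a,b)$ is covered by the linear subspaces
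\[
 \{X_a=0\},\qquad\{Y_b=0\},\qquad\{X_a,Y_b\in\D_j\}\quad(1\le j\le k).
\]
A complex vector space is not a finite union of proper subspaces, and the first two are proper. So a single $j$ works for all $a$ and $b$. That is, each of $X$ and $Y$ is the identity on the $j$th output, tensored with a non-zero functional on everything else. Let $\M'$ be the product of the factors other than the $j$th.

Suppose that the $j$th factor is $\A_P$. Then $X=I\otimes f^t$ and $Y=I\otimes g^t$. Since $\M'$ is transitive, $f^tCg\ne0$ for some $C\in\M'$. Hence $\A_P\subset\U_\alpha$, and $P(\alpha)=0$.

Suppose that the $j$th factor is $\B_i$. Then $X=\wh{X'}$ and $Y=\wh{Y'}$ for some non-zero $X'$ and $Y'$. By \eqref{E2}, $\Phi_A(X'CY'^t)\in\U_\alpha$ for all $A\in\B_i$ and $C\in\M'$. By \eqref{E4}, $\M'$ compresses into $\U_{\alpha+\ep_i}$. The induction hypothesis finishes the proof.
\end{proof}

One more factor converts a compression into $\U_0$ into a matrix of rank $r$ in an annihilator. Let $J=\diag(1,\dots,1,1-r)\in\bM_r$, and put
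\[
 \F=(\U_0\otimes\bC J)^\perp=\U_0^\perp\otimes\bM_r+\bM_n\otimes J^\perp .
\]
The space $J^\perp=\mathfrak{sl}_rJ^{-1}$ contains $I$. It is spanned by rank ones, since $\mathfrak{sl}_r$ is. Finally, put
\[
 \L_P=\A_P\boxplus\B_1\boxplus\dots\boxplus\B_d\boxplus\F .
\]
This is a rational space, closed under transposition, of matrices of size $N=n+dn^2+rn$. It has a rational spanning set in which one matrix depends linearly on $P$ and the others are fixed.

\begin{thm}\label{main}
Let $r\ge2$, and let $P$ be an integer polynomial in $d$ variables of degree at most $\nu$. Every tensor power of $\L_P$ is $(r-1)$-transitive. The power $\L_P^{\otimes k}$ is $r$-transitive if and only if $P$ has no zero $\alpha\in\bN^d$ with $|\alpha|\le k-2$. If there is such a zero, then the annihilator of $\L_P^{\otimes k}$ contains a real symmetric matrix with exactly $r-1$ positive eigenvalues and one negative eigenvalue.
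\end{thm}

\begin{proof}
By Lemma~\ref{block}, it suffices to consider products of at most $k$ of the spaces $\A_P$, $\B_i$ and $\F$.

Suppose that $P(\alpha)=0$ and $|\alpha|\le k-2$. Proposition~\ref{chain}(a) gives a product $\M'$ of $|\alpha|+1$ factors and a real $X\ne0$ with $X\M'X^t\subset\U_0$. Let $x$ be the vector with the entries of $X$. By \eqref{E1}, $xx^t$ annihilates $\U_0^\perp\otimes\M'$. Therefore $J\otimes xx^t$ annihilates $\F\otimes\M'$. Tensor it with copies of $E_{00}$ to reach $k$ factors, and place the result in a diagonal block. This is the required symmetric matrix.

Conversely, let $s\le r$, and suppose that some product of at most $k$ factors is not $s$-transitive. Let $\M$ be such a product with as few factors as possible, and let $Z\ne0$ in $\M^\perp$ have rank at most $s$. Let $b$ be the number of factors $\F$ in $\M$. By \eqref{E5}, $b\ge1$.

Consider any one of these factors. The slices of $Z$ by rank one elements of $\bM_n\otimes J^\perp\subset\F$ annihilate a shorter product and have rank at most $s$. So they vanish. These rank one elements span $\bM_n\otimes J^\perp$, and hence $Z$ has $J$ as a tensor factor in the corresponding copy of $\bM_r$. Doing this for each factor $\F$ gives
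\[
 Z=J^{\otimes b}\otimes Z',\qquad r^b\rank Z'=\rank Z\le s\le r .
\]
Since $r\ge2$, this forces $s=r$, $b=1$ and $\rank Z'=1$. In particular, every product is $(r-1)$-transitive.

Write $\M=\F\otimes\M'$, where $\M'$ is a product of at most $k-1$ of the spaces $\A_P$ and $\B_i$. As $\F\supset\U_0^\perp\otimes\bM_r$, the rank one matrix $Z'$ annihilates $\U_0^\perp\otimes\M'$. So $\M'$ compresses into $\U_0$. By Proposition~\ref{chain}(b), $P$ has a zero $\alpha$ with $|\alpha|\le k-2$.
\end{proof}

By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma}, there is an integer polynomial $Q(t,\alpha_1,\dots,\alpha_d)$ for which the set
\[
 \{t\in\bN:Q(t,\alpha)=0\text{ for some }\alpha\in\bN^d\}
\]
is not computable. Fix such a $Q$, and let $P$ run over the polynomials $Q(t,\cdot)$. The numbers $d$ and $\nu$ and the pair $\S\subset\T$ are then fixed, and a spanning set for $\L_P$ can be computed from $t$.

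\begin{cor}\label{undec}
For each $r\ge2$ there is an $N$ such that no algorithm decides, given a rational spanning set for a space $\L\subset\bM_N$, whether all tensor powers of $\L$ are $r$-transitive. This remains so under the promise that they are all $(r-1)$-transitive. No computable function of the spanning set bounds the first power that fails to be $r$-transitive, when there is one.
\end{cor}

\begin{proof}
The first two claims follow from Theorem~\ref{main}. A computable bound would give an algorithm, since any single power can be tested by elimination.
\end{proof}

For transitivity itself we have the following.

\begin{thm}\label{partner}
There are an integer $N$ and a rational operator system $\E$, all of whose tensor powers are transitive, with the following property. No algorithm decides, given a rational operator system $\M\subset\bM_N$ all of whose tensor powers are transitive, whether $\E\otimes\M^{\otimes k}$ is transitive for every $k$.
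\end{thm}

\begin{proof}
Put $\E=(\U_0^\perp)^\sharp$ and $\M=(\A_P\boxplus\B_1\boxplus\dots\boxplus\B_d)^\sharp$. Up to repetition, the proper blocks are $\U_0^\perp$ for the first space, and $\A_P,\B_1,\dots,\B_d$ for the second. Since $\U_0^\perp\supset\T^\perp$, all powers of $\E$ are transitive. All powers of $\M$ are transitive by \eqref{E5}. By Lemma~\ref{block} and Proposition~\ref{chain}, $\E\otimes\M^{\otimes k}$ is transitive exactly when $P$ has no zero $\alpha\in\bN^d$ with $|\alpha|\le k-1$. Now take $P=Q(t,\cdot)$.
\end{proof}

\begin{rem}
It is easier to test a space against all partners than against the powers of one. Following \cite{DMR}, call $\L\subset\bM_N$ \emph{fully transitive} if its product with every transitive space is transitive. By \eqref{E1}, this fails exactly when $\L$ compresses into a space with no element of rank one. So $\L$ is fully transitive if and only if $X\L Y^t$ contains a rank one for all non-zero $X$ and $Y$. One may take $X,Y\in\bM_N$ here, so this condition is decidable.
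\end{rem}

We have not been able to extend Corollary~\ref{undec} to $r=1$. In that case the inequality $r^b\le r$ no longer limits the number of factors that test for a zero, and our proof would need a form of Theorem~\ref{rigid}(iii) with arbitrarily many targets. Is it decidable whether all tensor powers of a rational space are transitive? By Corollary~\ref{semialg}, a positive answer cannot come from finitely many polynomial conditions in each dimension.

\section{Channels and Measurements}

The \emph{graph} of a quantum channel with Kraus operators $R_i$ is the span of the products $R_i^*R_j$. Every operator system is the graph of a channel, and the graph of a tensor product of channels is the tensor product of their graphs. One use of a channel can carry a bit with zero error if and only if its graph is not transitive. For these facts see \cite{Du,SS}. Thus the zero-error classical capacity vanishes exactly when all tensor powers of the graph are transitive. Theorems~\ref{exact}, \ref{late} and~\ref{partner} now read as follows.

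\begin{cor}\leavevmode
\begin{enumerate}
\item[(a)] For every $k\ge2$, there are $k$ channels that together can carry a bit with zero error, although any $k-1$ of them have zero-error capacity $0$.
\item[(b)] For every $k$, there is a channel of input dimension $32$ that has positive zero-error capacity, although $k$ uses of it cannot carry a bit with zero error.
\item[(c)] There is a fixed channel $\Psi$ of zero-error capacity $0$ for which the following is undecidable. Given a rational basis for the graph of a channel $\Theta$, of fixed input dimension and zero-error capacity $0$, can one use of $\Psi$ and finitely many uses of $\Theta$ carry a bit with zero error?
\end{enumerate}
\end{cor}

A \emph{measurement} on $\bC^N$ is a finite list of positive semidefinite matrices $M_i$ with sum $I$. It \emph{distinguishes pure states} if the numbers $u^*M_iu$ determine a unit vector $u$ up to a scalar. Its $k$th power consists of the matrices $M_{i_1}\otimes\dots\otimes M_{i_k}$, and describes the same measurement made on each of $k$ systems. Carmeli, Heinosaari, Schultz and Toigo \cite{CHST} gave conditions under which distinguishing pure states passes to such products. For powers, there is no effective necessary and sufficient condition.

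\begin{cor}
There is an $N$ such that no algorithm decides, given a measurement on $\bC^N$ with entries in $\bQ(i)$, whether all of its powers distinguish pure states.
\end{cor}

\begin{proof}
Take $r=2$ and $P=Q(t,\cdot)$. By Theorem~\ref{rigid}(i), \eqref{E5} and the fact that $I\in\F$, the space $\L_P$ contains a rational positive definite matrix $R$ that does not depend on $P$. Diagonalize $R$ by a rational congruence. By the four squares theorem and quaternion multiplication, every positive rational multiple of $I_4$ has the form $GG^t$ with $G$ rational. So there is an invertible rational $C$ with $C(R\otimes I_4)C^t=I$. Then $\L=C(\L_P\otimes\bM_4)C^t$ is a rational operator system.

Choose Hermitian matrices $A_1,\dots,A_s$ with entries in $\bQ(i)$ that span $\L$. For a small positive rational $\eta$, the matrices $M_j=\eta(I+\eta A_j)$ and $M_0=I-\sum_{j\ge1}M_j$ form a measurement spanning $\L$. It can be computed from $t$.

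If $P$ has no zero in $\bN^d$, then every power of $\L$ is $2$-transitive, by Theorem~\ref{main} and Lemma~\ref{slice}. So no power annihilates a non-zero difference of two rank one projections, and all powers of the measurement distinguish pure states.

If $P$ has a zero, then by Theorem~\ref{main} some power of $\L$ annihilates $uu^t-ww^t$, where $u$ and $w$ are independent real vectors. This power contains $I$, so $u$ and $w$ have the same length. After normalization, they are distinct pure states with the same statistics.
\end{proof}

\end{document}
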